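\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\e}{\varepsilon}
\newcommand{\Norm}{{\rm Norm}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ord}{{\rm ord}}
\numberwithin{equation}{section}

\title{Counting solutions of unit equations and of norm form equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

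\noindent
{\bf Abstract.} We show that in number fields of bounded degree the equation $a_1x_1+\cdots+a_nx_n=1$ has only $e^{o(r)}$ non-degenerate solutions in a multiplicative group of rank $r$. The earlier bounds were exponential in $r$, even for $a+b=c$ over $\Q$. The same saving follows for Thue--Mahler and norm form equations. For a field of degree $d$ with Galois group $S_d$ or $A_d$, we also show that the number of primitive representations of $q$ by a norm form in fewer than $d$ variables is bounded independently of $q$. The results rest on Vojta's height inequality, two proofs of which were announced in December 2026. We apply it on fibre powers of an auxiliary family, after a combinatorial lemma has concentrated many solutions on few primes.

\noindent
{\tt 2020 MSC codes: 11D57, 11D61, 11G50.}

\section{Introduction}

Let $K$ be a number field of degree $d$, and let $\alpha_1,\ldots,\alpha_m\in K$ be linearly independent over $\Q$, with $2\leq m<d$. Amoroso, Masser and Zannier \cite{AMZ} studied the equation
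\begin{equation}\label{norm}
\Norm(\alpha_1x_1+\cdots+\alpha_mx_m)=q
\end{equation}
when $K$ moves in a pencil with parameter $t$. For primitive pencils of odd degree with enough functional units, they bounded the integer solutions effectively by $t^C|q|^c$. Their proof passes through the unit equation
\begin{equation}\label{unit}
a_1x_1+\cdots+a_nx_n=1,\qquad (x_1,\ldots,x_n)\in\Gamma,
\end{equation}
where $\Gamma$ is a multiplicative group of finite rank $r$. A solution of \eqref{unit} is {\it non-degenerate} if no non-empty subsum on the left vanishes.

One wants to know how large the solutions of these equations are, and how many there are. Given Vojta's inequality (Theorem~\ref{vojta} below), the first question becomes routine for \eqref{norm}: Corollary~\ref{size} gives a polynomial bound with no hypothesis on units. The subject of this paper is the second question, which a bound for heights does not settle.

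Evertse \cite{Ev84} proved in 1984 that for $n=2$ there are at most $3\cdot7^{d+2s}$ solutions in $S$-units, where $s=|S|$. Beukers and Schlickewei \cite{BS} obtained $2^{8r+8}$ for any $\Gamma$. For general $n$, Evertse, Schlickewei and Schmidt \cite{ESS} bounded the number of non-degenerate solutions in terms of $n$ and $r$, and Amoroso and Viada \cite{AV} improved their bound to $(8n)^{4n^4(n+r+1)}$. All these bounds are exponential in the rank. Our main result removes the exponential growth.

\begin{theorem}\label{main}
Let $n,\delta\geq1$ and $\e>0$. There is $c=c(n,\delta,\e)$ with the following property. Let $K$ be a number field of degree at most $\delta$, let $a_1,\ldots,a_n\in K^*$, and let $\Gamma\subseteq(K^*)^n$ be a subgroup of rank $r$. Then \eqref{unit} has at most $c\,e^{\e r}$ non-degenerate solutions.
\end{theorem}

Three comments place this bound.

(i) It is new already for $n=2$ and $S$-units in $\Q$. There Erd\H os, Stewart and Tijdeman \cite{EST} conjectured that the maximal number of solutions is $\exp(s^{2/3+o(1)})$, and Konyagin and Soundararajan \cite{KS} proved the lower bound $\exp(s^{2-\sqrt2-o(1)})$. We do not prove the conjecture.

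(ii) No bound $\exp(O(r^\theta))$ with $\theta<1$ independent of $n$ is possible. Over $\Q$ there can be $\exp(r^{1-1/n-o(1)})$ solutions \cite{EMST}.

(iii) The restriction on the degree cannot be dropped for large $n$, by the constructions in \cite{BSSZ}.

For \eqref{norm} with a given $q$ much more is true. Let $F\in\Z[X_1,\ldots,X_m]$ be a product of $d>m\geq2$ linear forms $L_1,\ldots,L_d$ with algebraic coefficients.

\begin{assumption}\label{ass}
On every subspace $V\subseteq\Q^m$ of dimension $n\geq2$, any $n$ of the $L_j$ are linearly independent.
\end{assumption}

This holds for every binary form with non-zero discriminant. It also holds for \eqref{norm} when the normal closure of $K$ has group $S_d$ or $A_d$, which is the generic case. Let $\Delta$ be the product of the finitely many primes modulo which $F$ is not a product of $d$ linear forms any $m$ of which are independent. A vector in $\Z^m$ is {\it primitive} if its coordinates are coprime.

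\begin{theorem}\label{bounded}
Under Assumption~\ref{ass}, the number of primitive solutions of $F({\bf x})=q\neq0$ is bounded in terms of $d$ and $\gcd(q,\Delta)$ only. In particular it is bounded independently of $q$. If $m=2$ and $|q|\geq q_0(F)$, it is bounded in terms of $d$ only.
\end{theorem}

The known bounds, such as those of \cite{Ev95}, grow exponentially with the number of prime factors of $q$. For $m=2$, Stewart \cite{St} conjectured the last assertion with an absolute constant. We obtain it in each degree, but not uniformly in $d$. For $m=2$ and $d\geq4$ such a bound also follows from Lang's conjectures, by \cite{CHM}.

The idea is visible in the equation $a+b=c$, in coprime positive integers composed of $s$ given primes. Take the solutions with $H\leq\log c\leq2H$, and a large constant $\lambda$. Each of them involves at most $6s/\lambda$ primes with $\log p>\lambda H/s$. There are at most $e^{\e s}$ choices for these primes. Once they are fixed, all the primes in play satisfy $\sum\log p\leq(\lambda+6)H$. Now view $k$ solutions as one point of $(\P^1)^k$. Vojta's inequality counts each prime only once, however many of the solutions it divides. So it gives $kH\leq(\lambda+7)H+O(1)$, unless the point lies on a fixed hypersurface. For $k>\lambda+7$ this leaves boundedly many solutions, because a hypersurface cannot contain the $k$-th power of a large set.

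Two things go wrong in general. A group of rank $r$ may involve arbitrarily many primes; Lemma~\ref{conc} deals with this. And for $n\geq3$ the solutions may crowd onto a subvariety that moves with them. The next theorem deals with that.

Let $h$ be the absolute logarithmic Weil height. For $n\geq2$ put
$$\Pi_n=\{u\in\P^n:\ u_0+\cdots+u_n=0,\ u_0\cdots u_n\neq0\},$$
and normalize $u_0=1$. For $u\in\Pi_n(\Qb)$ let $\supp u$ be the set of rational primes above which some $u_j$ is not a unit. For a finite set $\cP$ of primes put $\ell(\cP)=\sum_{p\in\cP}\log p$. A subset of $\Pi_n$ is {\it in general position} if any $n$ or fewer of its points are linearly independent.

\begin{theorem}\label{key}
Let $K$ have degree at most $\delta$, let $\cP$ be a finite set of primes, and let $A\subseteq\Pi_n(K)$ be in general position. Suppose that
$$\supp u\subseteq\cP\quad\hbox{and}\quad\ell(\cP)\leq\lambda(1+h(u))\qquad\hbox{for all }u\in A.$$
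Then $|A|$ is bounded in terms of $n,\delta,\lambda$ only.
\end{theorem}

All three theorems depend on Vojta's inequality, which is Conjecture~2.3 of \cite{Vo}. Proofs were announced in December 2026 by Alp\"oge and a collaborator \cite{Al} and by OpenAI \cite[Theorem~A]{OAI}. These are recent and unrefereed. We take the result as quoted in \cite[Theorem~2.2]{Con} and \cite{Me}, and have not checked the proofs. As far as we know, our theorems are also new as consequences of the conjecture, apart from the case noted above. We make no claim of effectivity.

The use of fibre powers to get uniformity is due to Caporaso, Harris and Mazur \cite{CHM}, and for integral points to Abramovich \cite{Ab}. Lemma~\ref{wronski} is a relative form of the Wronskian argument of \cite{BM}. Lemma~\ref{conc} was suggested by the entropy estimates for subspaces of $L_1$ in \cite{BLM}. The final induction on $n$ follows \cite{ESS}.

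Section~\ref{ex} gives examples and section~\ref{aux} the auxiliary results. Theorems~\ref{key}, \ref{main} and~\ref{bounded} are proved in sections~\ref{skey}, \ref{smain} and~\ref{sbounded}. Section~\ref{just} justifies the examples.

\section{Examples}\label{ex}

We begin over $\Q$. The second part below improves the lower bound $c\log|{\mathcal A}|$ of Gy\H ory, Stewart and Tijdeman \cite{GST}.

\begin{corollary}\label{rat}
(a) At most $c(\e)e^{\e s}$ triples of coprime positive integers with $a+b=c$ are composed of $s$ given primes.

(b) Let $b\neq b'$ be positive integers and $\mathcal A$ a finite set of positive integers. The number of primes dividing $\prod_{a\in\mathcal A}(a+b)(a+b')$ is at least $\psi(|{\mathcal A}|)\log|{\mathcal A}|$, for a fixed function $\psi$ tending to infinity.
\end{corollary}

Next let $F\in\Z[X_1,\ldots,X_m]$ be a non-zero multiple of the form in \eqref{norm}, with $K$ arbitrary. Put $W=\sum\Q\alpha_i$ and $\xi=\sum\alpha_ix_i$. Call $\bf x$ {\it non-degenerate} if $\xi K'\not\subseteq W$ for every subfield $K'\neq\Q$ of $K$. Every ${\bf x}\neq0$ is non-degenerate if $K$ is primitive, that is, has no subfields other than $\Q$ and $K$. The same holds if $m=2$ and $F$ is irreducible.

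\begin{corollary}\label{mahler}
For given primes $p_1,\ldots,p_s$, at most $c(d,\e)e^{\e s}$ primitive non-degenerate $\bf x$ satisfy $F({\bf x})=\pm p_1^{z_1}\cdots p_s^{z_s}$ for some $z_1,\ldots,z_s\geq0$. This includes all irreducible Thue--Mahler equations of degree $d\geq3$.
\end{corollary}

Theorem~\ref{bounded} applies to $x^3+y^3=q$. Hence {\it the number of representations of a cube-free integer as a sum of two cubes is bounded by an absolute constant.} It also applies to the eight-variable equation of \cite{AMZ}, attached to
$$X(X^4-1)(X^4-t^4)-1.$$
It is shown there that the Galois group is $S_9$ whenever $238$ divides $t$. For all these $t$, and all $q$ prime to the corresponding $\Delta$, the number of primitive solutions is bounded by one absolute constant.

Finally we record the routine statement on sizes.

\begin{corollary}\label{size}
Let $K$ be primitive, and let the $\alpha_i$ be algebraic integers with all conjugates at most $H$ in absolute value. Then every integer solution of \eqref{norm} with $q\neq0$ has $\max|x_i|\leq(2H|q|)^{c(d)}$.
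\end{corollary}

\section{Auxiliary results}\label{aux}

Write $\rho(K)=[K:\Q]^{-1}\log|{\rm disc}\,K|$, so that $\rho(KK')\leq\rho(K)+\rho(K')$. If $u\in\Pi_n(K)$ and $[K:\Q]\leq\delta$, then
\begin{equation}\label{rad}
\ell(\supp u)\leq\sum_{j,\p}|\ord_\p u_j|\log N\p\leq2n\delta\,h(u).
\end{equation}
By Silverman \cite[Theorem~2]{Si}, any projective point $u$ of degree at most $\delta$ satisfies
\begin{equation}\label{disc}
\rho(\Q(u))\leq2\delta\,h(u)+\log\delta.
\end{equation}
A field of degree at most $\delta$ has at most $2^\delta$ subfields. By a {\it proper subspace} we mean a proper linear subspace of the hyperplane $u_0+\cdots+u_n=0$. It contains at most $n-1$ points of a set in general position.

We need the following case of Vojta's inequality.

\begin{theorem}[\cite{Al}, \cite{OAI}]\label{vojta}
Let $X$ be a smooth projective variety over a number field $E_0$, with a simple normal crossings divisor $D$ and a big divisor $M$. Fix height functions and an integral model. For $\delta\geq1$ and $\eta>0$ there are a proper closed subset $Z\supseteq D$ of $X$ and a constant $C$ with the following property. Let $E\supseteq E_0$ have degree at most $\delta$, let $\cP$ be a finite set of primes, and let $P\in X(E)\setminus Z$ meet $D$ only modulo primes above $\cP$. Then
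$$h_{K_X+D}(P)\leq\ell(\cP)+\rho(E)+\eta\,h_M(P)+C.$$
\end{theorem}

Here $\ell(\cP)$ is an upper bound for the truncated counting function $N^{(1)}(D,P)$ of \cite{Vo}.

The first lemma is combinatorial. Let $I$ be a finite set with weights $w_i>0$, and put $\|v\|=\sum w_i|v_i|$.

\begin{lemma}\label{conc}
Let $(v_a)_{a\in A}$ be a finite family in $\Z^I$ with $\|v_a\|\leq T$, spanning a real space of dimension at most $r$. For $\mu\geq2$ there are $A'\subseteq A$ and $J\subseteq I$ with
$$|A'|\geq(100\mu)^{-r/(\mu-1)}|A|,\qquad\sum_{i\in J}w_i\leq2\mu^2T,$$
such that the $v_a$ with $a\in A'$ all have the same coordinates outside $J$.
\end{lemma}

\begin{proof}
We allow $r$ to be real and use induction on $\lfloor r\rfloor$. If $r<1$ all the vectors are zero. So let $r\geq1$ and $A\neq\emptyset$.

Let $J_0$ be the set of $i$ such that $v_{a,i}\neq0$ for at least $|A|/\mu^2$ values of $a$. The coordinates are integers, so averaging $\|v_a\|$ gives $\sum_{J_0}w_i\leq\mu^2T$. Delete the coordinates in $J_0$, and let $U$ be the span of the resulting vectors $\bar v_a$. Choose $\dim U\leq r$ of the remaining coordinates which determine the elements of $U$.

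On average $\bar v_a$ has at most $r/\mu^2$ non-zero entries among the chosen coordinates. So a proportion at least $1-1/\mu\geq4^{-r/\mu}$ of the $\bar v_a$ have at most $r/\mu$ such entries. The number of possible sets of positions for these entries is at most
$$\mu^{r/\mu}(1+1/\mu)^r\leq(e\mu)^{r/\mu}.$$
Keep the most frequent set. The corresponding $\bar v_a$ lie in a subspace of dimension at most $r/\mu$. Its ball of radius $T$ is covered by at most $9^{r/\mu}$ balls of radius $T/4$. Keep the $\bar v_a$ in the most populated one, and subtract one of them from all of them.

Since $36e<100$, we have kept a proportion at least $(100\mu)^{-r/\mu}$ of $A$. The new vectors are integral, have norm at most $T/2$, and span a space of dimension at most $r/\mu$. Apply the induction hypothesis to them, and add $J_0$ to the resulting set of coordinates. The bounds follow from
$$\frac r\mu+\frac{r/\mu}{\mu-1}=\frac r{\mu-1},\qquad \mu^2T+2\mu^2\,\frac T2=2\mu^2T.\qedhere$$
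\end{proof}

The second lemma is geometric. Let $f:\cY\to B$ be a surjective morphism of smooth projective varieties over $\Qb$, with geometrically irreducible generic fibre. We allow $B$ to be a point. Let $D\subset\cY$ and $D_B\subset B$ be simple normal crossings divisors with $f^{-1}(D_B)\subseteq D$. Suppose that
\begin{equation}\label{logsmooth}
\Omega=\Omega^1_\cY(\log D)/f^*\Omega^1_B(\log D_B)\quad\hbox{is locally free.}
\end{equation}
Its determinant has class $\omega=K_\cY+D-f^*(K_B+D_B)$. Put $\kappa=n(n-1)$.

\begin{lemma}\label{wronski}
Let $\phi=(1:u_1:\cdots:u_n):\cY\to\P^n$ be a morphism with $\phi(\cY\setminus D)\subseteq\Pi_n$. Suppose that $u_1,\ldots,u_n$ generate $\Qb(\cY)$ over $\Qb(B)$ and are linearly independent over $\Qb(B)$. Then the class $\kappa\omega-\phi^*\O(1)$ is effective.
\end{lemma}

The absence of any error term from $B$ is what we shall need.

\begin{proof}
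Choose among the $u_j$ a transcendence basis $z_1,\ldots,z_a$ of $\Qb(\cY)$ over $\Qb(B)$. The commuting derivations $\partial_l=z_l\,\partial/\partial z_l$ have $\Qb(B)$ as their common field of constants. So there are monomials $\Delta_1,\ldots,\Delta_n$ in the $\partial_l$, with $\Delta_i$ of order at most $i-1$, such that
$$\mathcal W=\det(\Delta_iu_j)_{1\leq i,j\leq n}\neq0.$$
Indeed, the span of the derivatives of $(u_1,\ldots,u_n)$ up to a given order grows strictly until it is stable under the $\partial_l$. It is then defined over the constants, so it is the whole space.

Put $g=\mathcal W/(u_0\cdots u_n)$. Since $u_0+\cdots+u_n=0$, we have
\begin{equation}\label{gu}
gu_j=\pm\det(\Delta_iu_l/u_l)_{1\leq i\leq n,\ l\neq j}\qquad(j=0,\ldots,n).
\end{equation}

The form $d\log z_1\wedge\cdots\wedge d\log z_a$ is a non-zero global section of $\det\Omega$. Let $\Theta$ be its divisor and $\tau$ a local equation for $\Theta$. By Cramer's rule each $\tau\partial_l$ is a local section of the dual of $\Omega$, hence a vector field logarithmic along $D$. Such a field preserves both $\O_\cY$ and $u_j\O_\cY$, because the divisor of $u_j$ is supported in $D$. Therefore
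$$\partial_l(\tau^{-i}u_j\O_\cY)\subseteq\tau^{-i-2}u_j\O_\cY\qquad(i\geq0).$$
So $\Delta_iu_l/u_l\in\tau^{-2(i-1)}\O_\cY$, and \eqref{gu} gives $gu_j\in\tau^{-\kappa}\O_\cY$ for all $j$. This says that
$$\kappa\Theta+{\rm div}(g)+\min_j{\rm div}(u_j)\geq0.$$
Finally $-\min_j{\rm div}(u_j)$ has class $\phi^*\O(1)$.
\end{proof}

When $B$ is a point we get the usual $abc$ inequality with several terms.

\begin{lemma}\label{one}
There are a constant $C$ and a finite union $\cE$ of proper subspaces, depending only on $n$ and $\delta$, such that
$$h(u)\leq C\big(1+\ell(\supp u)+\rho(K)\big)$$
whenever $[K:\Q]\leq\delta$ and $u\in\Pi_n(K)\setminus\cE$.
\end{lemma}

\begin{proof}
We prove this for the points of each irreducible subvariety $Y\subseteq\Pi_n$ over $\Qb$, by induction on $\dim Y$. If $Y$ lies in a proper subspace, for instance if it is a point, we put that subspace into $\cE$.

Otherwise let $\phi:\cY\to\P^n$ be a resolution of the closure of $Y$ on which the preimage $D$ of the coordinate hyperplanes has simple normal crossings. By Lemma~\ref{wronski}, $h\circ\phi\leq\kappa h_{K_\cY+D}+O(1)$ outside a proper closed subset. Apply Theorem~\ref{vojta} with $M=\phi^*\O(1)$, $\eta=1/(2\kappa)$ and $E=E_0K$, where $E_0$ is a field of definition. This gives the inequality outside a proper closed subset of $Y$, and the induction hypothesis applies to its components.
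\end{proof}

\section{Proof of Theorem~\ref{key}}\label{skey}

We may suppose that $A$ is finite. Split it according to the field $\Q(u)$, so that we may assume $\Q(u)=K$ for all $u\in A$. Discard the points in $\cE$ and those of height less than $1$. By general position and Northcott's theorem, these are bounded in number.

Let $H\geq1$ be the least height of a remaining point. The hypothesis and \eqref{disc} bound $\ell(\cP)$ and $\rho(K)$ by a constant times $H$. Then Lemma~\ref{one} bounds all the heights. So there is $C_0=C_0(n,\delta,\lambda)$ with
\begin{equation}\label{scale}
\ell(\cP)+\rho(K)\leq C_0H,\qquad H\leq h(u)\leq C_0H\quad(u\in A).
\end{equation}

Suppose the theorem is false. Then there is a sequence $(K_\nu,\cP_\nu,A_\nu,H_\nu)$ satisfying \eqref{scale} with $|A_\nu|\to\infty$. Northcott's theorem gives $H_\nu\to\infty$.

\medskip\noindent{\it The family.}
Fix a non-principal ultrafilter on the indices $\nu$; ``almost all'' refers to it. Let $\F\supseteq\Qb$ be the corresponding ultrapower of $\Qb$, an algebraically closed field. The ultraproduct $A_*$ of the $A_\nu$ is an infinite subset of $\Pi_n(\F)$ in general position. Let $Y$ be a component of positive dimension of its Zariski closure in $\P^n_\F$. Then $A_*\cap Y$ is dense in $Y$, and $Y$ lies in no proper subspace.

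In each degree, the forms vanishing on $Y$ are those vanishing at some finite subset of $A_*\cap Y$. Hence there is a tuple $b\in(A_*\cap Y)^l$, for some $l\geq1$, such that $Y$ is defined over $\Qb(b)$. Represent $b$ by tuples $b_\nu\in A_\nu^l$. Let $B_0\subseteq(\P^n)^l$ be the variety over $\Qb$ with generic point $b$. Let $\cY_0\subseteq B_0\times\P^n$ be the closure of $Y$, viewed as the generic fibre.

We use the toroidalization theorem of Abramovich and Karu \cite[Theorem~2.1]{AK}. In characteristic zero, it says that a projective surjective morphism of varieties with geometrically integral generic fibre becomes toroidal after projective birational modifications of source and target. Both can be taken smooth, with simple normal crossings boundaries, and the boundary of the source can be made to contain the preimage of a given proper closed subset.

Applied to $\cY_0\to B_0$, this gives $f:\cY\to B$ with boundaries $D'$ and $D_B$, and a morphism $\phi:\cY\to\P^n$. We arrange that $D'$ contains the preimage of the coordinate hyperplanes. Let $D\subseteq D'$ be the union of this preimage and $f^{-1}(D_B)$. As $f$ is dominant and toroidal, the composite
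$$f^*\Omega^1_B(\log D_B)\to\Omega^1_\cY(\log D)\to\Omega^1_\cY(\log D')$$
is injective on every fibre. So the first map is too, and \eqref{logsmooth} holds for $D$. Thus Lemma~\ref{wronski} applies.

The pullback $M_B$ of $\O(1,\ldots,1)$ to $B$ is big. Choose $C_1$ such that $K_B+D_B+C_1M_B$ and $C_1M_B-D_B$ are effective classes. Since $b$ is generic, for almost all $\nu$ we may regard $b_\nu$ as a point of $B$ outside any given proper closed subset. Its degree is bounded, and $h_{M_B}(b_\nu)\leq lC_0H_\nu$.

Let ${\mathcal Q}_\nu$ be the set of primes above which $b_\nu$ meets $D_B$ in a fixed model. Then $\ell({\mathcal Q}_\nu)$ is at most a constant times $h_{D_B}(b_\nu)+O(1)$. So for almost all $\nu$
\begin{equation}\label{Q}
\ell({\mathcal Q}_\nu)\leq C_2H_\nu.
\end{equation}
The numbers $l,C_0,C_1,C_2$ are now fixed.

\medskip\noindent{\it The fibre power.}
Let $k\geq1$. The $k$-fold fibre power of $\cY$ over $B$ has a unique component dominating $B$. Let $X$ be a projective resolution of it, with projections $\pi_i:X\to\cY$ and $\pi:X\to B$, such that $D_X=\bigcup_i\pi_i^{-1}(D)$ has simple normal crossings. We claim that
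\begin{equation}\label{adj}
K_X+D_X-\pi^*(K_B+D_B)-\sum_{i=1}^k\pi_i^*\omega\quad\hbox{is effective.}
\end{equation}
To see this, take locally a generator $\beta$ of $\det\Omega^1_B(\log D_B)$. By \eqref{logsmooth}, near each $\pi_i(P)$ we can lift a basis of $\Omega$ to logarithmic forms on $\cY$. Let $\gamma_i$ be their exterior product. Then $\pi^*\beta\wedge\pi_1^*\gamma_1\wedge\cdots\wedge\pi_k^*\gamma_k$ is a non-zero logarithmic form of top degree near $P\in X$. It does not depend on the lifts. So these forms define a non-zero map of line bundles, which proves \eqref{adj}.

Put $M_i=\pi_i^*\phi^*\O(1)$. By \eqref{adj}, Lemma~\ref{wronski} and the choice of $C_1$, the class
$$\kappa(K_X+D_X)+\kappa C_1\pi^*M_B-\sum_{i=1}^kM_i$$
is effective. So outside a proper closed subset $Z'$ of $X$,
\begin{equation}\label{lower}
\sum_{i=1}^kh_{M_i}\leq\kappa\,h_{K_X+D_X}+\kappa C_1\,h_{M_B}\circ\pi+O(1).
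\end{equation}
From here on $O(1)$ may depend on $k$, but not on $\nu$.

The natural map $\psi:X\to(\P^n)^{l+k}$ is birational onto its image. Hence $M=\pi^*M_B+\sum M_i$ is big. Let $E_0$ be a number field over which all these data are defined. Let $Z$ be given by Theorem~\ref{vojta} for $X,D_X,M$, with $\eta=1/(l+k)$ and degree bound $\delta[E_0:\Q]$.

\medskip\noindent{\it The contradiction.}
Choose a dense open subset $U$ of $\psi(X)$ over which $\psi$ is an isomorphism and whose preimage avoids $Z\cup Z'$. The fibre of $U$ over $b$ is a non-empty open subset of $Y^k$. Since $(A_*\cap Y)^k$ is dense in $Y^k$, there are $y_1,\ldots,y_k\in A_*\cap Y$ with $(b,y_1,\ldots,y_k)\in U(\F)$. So for almost all $\nu$ we obtain a point
$$P_\nu\in X(E_0K_\nu)\setminus(Z\cup Z'),\qquad\psi(P_\nu)=(b_\nu,y_{1,\nu},\ldots,y_{k,\nu}),\quad y_{i,\nu}\in A_\nu.$$

The divisor $D_X$ is the union of $\pi^{-1}(D_B)$ and the preimages of the coordinate hyperplanes under the maps $\phi\pi_i$. So $P_\nu$ meets $D_X$ only above $\cP_\nu\cup{\mathcal Q}_\nu$ and a finite set of primes independent of $\nu$. Also $\eta h_M(P_\nu)\leq C_0H_\nu+O(1)$. Theorem~\ref{vojta}, \eqref{scale} and \eqref{Q} now give
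$$h_{K_X+D_X}(P_\nu)\leq(2C_0+C_2)H_\nu+O(1).$$
On the other hand $h(y_{i,\nu})\geq H_\nu$ for each $i$. So \eqref{lower} gives
$$kH_\nu\leq\kappa(2C_0+C_2+lC_0C_1)H_\nu+O(1)$$
for almost all $\nu$. The coefficient on the right does not depend on $k$. Choosing $k$ larger than it contradicts $H_\nu\to\infty$. \qed

\section{Proof of Theorem~\ref{main}}\label{smain}

We first count solutions in general position.

\begin{proposition}\label{gp}
Let $[K:\Q]\leq\delta$, and let $A\subseteq\Pi_n(K)$ be in general position. Suppose that the vectors $(u_1,\ldots,u_n)$, $u\in A$, lie in a group of rank at most $r$. Then $|A|\leq c(n,\delta,\e)e^{\e r}$.
\end{proposition}

\begin{proof}
As in section~\ref{skey}, we may assume that $A$ is finite and that each $u\in A$ generates $K$, lies outside $\cE$ and has $h(u)\geq1$. Put
$$\theta(u)=\max\{1,\rho(K),\ell(\supp u)\}.$$
By \eqref{rad}, \eqref{disc} and Lemma~\ref{one}, there is $C=C(n,\delta)$ with
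\begin{equation}\label{theta}
C^{-1}\theta(u)\leq h(u)\leq C\theta(u).
\end{equation}

The values of $\theta$ on $A$ are covered by $r+1$ intervals $[H,2H)$. Otherwise we could find $u^{(0)},\ldots,u^{(r+1)}\in A$ with $\theta(u^{(i)})\geq2\theta(u^{(i-1)})$. For $i\geq1$ we would have
$$\ell(\supp u^{(i)})=\theta(u^{(i)})>\sum_{j<i}\ell(\supp u^{(j)}).$$
So each $u^{(i)}$ would involve a new prime. Then $u^{(1)},\ldots,u^{(r+1)}$ would be multiplicatively independent, which is impossible.

Let $A_1$ be the set of $u\in A$ with $\theta(u)$ in one of these intervals. Apply Lemma~\ref{conc} to the vectors $(\ord_\p u_j)_{j,\p}$, $u\in A_1$, with weights $\log N\p$. They span a space of dimension at most $r$, and by \eqref{rad} and \eqref{theta} we may take $T=4n\delta CH$. Choose $\mu=\mu(\e)$ with $\log(100\mu)\leq(\mu-1)\e/2$. We obtain $J$ and $A'\subseteq A_1$ with $|A'|\geq e^{-\e r/2}|A_1|$.

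Fix $u^*\in A'$. Let $\cP$ consist of $\supp u^*$ and the rational primes below those occurring in $J$. For all $u\in A'$ we have $\supp u\subseteq\cP$ and
$$\ell(\cP)\leq(2\mu^2+1)T\leq4n\delta C^2(2\mu^2+1)h(u).$$
Theorem~\ref{key} bounds $|A'|$ in terms of $n,\delta,\e$. Hence $|A|\ll(r+1)e^{\e r/2}\ll e^{\e r}$.
\end{proof}

Fix $\delta$, and let $N_n(r)$ be the supremum of the number of non-degenerate solutions of \eqref{unit} over groups of rank at most $r$. We prove $N_n(r)\ll e^{\e r}$ for all $\e>0$ by induction on $n$. Clearly $N_1(r)=1$.

Let $n\geq2$. The solutions give points $(1:-a_1x_1:\cdots:-a_nx_n)$ of $\Pi_n(K)$, in a group of rank at most $r+1$. Take a maximal subset in general position, which is finite by Proposition~\ref{gp}. Every solution lies in the span of at most $n-1$ of its points. As $\e$ is arbitrary, the solutions therefore lie in $O(e^{\e r})$ hyperplanes
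$$b_1x_1+\cdots+b_nx_n=0,\qquad b_j\in K\hbox{ not all zero}.$$

Fix one hyperplane. Each solution in it has a minimal vanishing subsum $\sum_{j\in J}b_jx_j=0$, with all these $b_j\neq0$ and $|J|\geq2$. Fix $J$ and $i\in J$. The ratios $c_j=x_j/x_i$ ($j\in J$, $j\neq i$) form a non-degenerate solution of an equation \eqref{unit} in $|J|-1<n$ variables, in a group of rank at most $r$. Once they are fixed, and with $c_i=1$, the original equation becomes
$$\Big(\sum_{j\in J}a_jc_j\Big)x_i+\sum_{j\notin J}a_jx_j=1.$$
For a non-degenerate solution the first coefficient is non-zero, and we get a non-degenerate solution in fewer than $n$ variables, again in a group of rank at most $r$. Thus
$$N_n(r)\ll e^{\e r}\max_{n'<n}N_{n'}(r)^2\ll e^{3\e r}.$$
This completes the induction. \qed

\section{Proof of Theorem~\ref{bounded}}\label{sbounded}

After rescaling, the $L_j$ have coefficients in a field $K$ of degree at most $d!$, and $F$ is a constant multiple of their product. We bound the number of primitive solutions in a subspace $V\subseteq\Q^m$ by induction on $n=\dim V$. For $n=1$ there are at most two.

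Let $n\geq2$. It suffices to bound the size of a finite set $A$ of primitive solutions in $V$, any $n$ or fewer of which are independent. For then a maximal such set puts all the solutions in $V$ into boundedly many smaller rational subspaces.

Let $J\subseteq\{1,\ldots,d\}$ have $n+1$ elements. By Assumption~\ref{ass} there is a relation $\sum_{j\in J}b_jL_j=0$ on $V$, unique up to a factor, and all its coefficients are non-zero. Put
$$u^J({\bf x})=(b_jL_j({\bf x}))_{j\in J}\in\Pi_n(K),\qquad{\mathcal H}({\bf x})=\max_Jh(u^J({\bf x})).$$
Each $u^J$ maps $A$ injectively onto a set in general position. Choose ${\bf x}^*\in A$ with ${\mathcal H}({\bf x}^*)$ minimal. Let $\cP$ consist of the primes in the sets $\supp u^J({\bf x}^*)$ and those dividing $\gcd(q,\Delta)$.

\medskip\noindent{\it Claim.} For ${\bf x}\in A$, the numbers $L_j({\bf x})/L_j({\bf x}^*)$ are units at every prime $\p$ of $K$ lying above a prime $p\notin\cP$.

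\medskip
Their product is $1$, so it suffices to show that they lie in the valuation ring $R$ of $\p$. Rescale each $L_j$ to have coefficients in $R$, not all in $\p$. By Gauss's lemma $F=aL_1\cdots L_d$ with $a\in R$. If $p\nmid q$, all the $L_j({\bf x}^*)$ are units and we are done.

So let $p$ divide $q$. Then $p\nmid\Delta$, and any $m$ of the $L_j$ have unit determinant. Put $L_j'=L_j/L_j({\bf x}^*)$. The relation among the $L_j'$ ($j\in J$) on $V$ has coefficient vector $u^J({\bf x}^*)$, whose entries are units. Hence on $V$ every $L_j'$ is an $R$-linear combination of any $n$ of these forms.

Let $I$ be the set of $j$ for which $L_j({\bf x}^*)$ is a unit. It is non-empty because ${\bf x}^*$ is primitive. Suppose that $|I|\leq n$, and enlarge $I$ to a set $I'$ of $n$ indices. Pick $i\in I$, and choose ${\bf y}\in V\otimes K$ with $L_i'({\bf y})=1$ and $L_j'({\bf y})=0$ for the other $j\in I'$. All the $L_j'({\bf y})$ lie in $R$, so $L_j({\bf y})\in\p R$ for every $j\neq i$. As $d-1\geq m$, this forces ${\bf y}\equiv0\pmod\p$. But $L_i({\bf y})=L_i({\bf x}^*)$ is a unit, a contradiction.

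So $|I|>n$. We have $L_j'({\bf x})\in R$ for $j\in I$, and hence for all $j$. This proves the claim.

\medskip
It follows that $\supp u^J({\bf x})\subseteq\cP$ for all $J$ and all ${\bf x}\in A$. By \eqref{rad} and the choice of ${\bf x}^*$,
\begin{equation}\label{lP}
\ell(\cP)\leq C(d)\,{\mathcal H}({\bf x})+\log\gcd(q,\Delta).
\end{equation}
Split $A$ according to a set $J$ attaining the maximum in ${\mathcal H}({\bf x})$. Theorem~\ref{key} bounds each part in terms of $d$ and $\gcd(q,\Delta)$.

Finally let $m=2$, so that $V=\Q^2$. For a primitive solution,
$${\mathcal H}({\bf x})=\log\max|x_i|+O_F(1)\geq d^{-1}\log|q|-O_F(1).$$
For $|q|\geq q_0(F)$ this exceeds $\log\Delta$. Then \eqref{lP} lets us apply Theorem~\ref{key} with $\lambda=C(d)+1$. \qed

\section{Justification of the examples}\label{just}

First we check Assumption~\ref{ass} for \eqref{norm} when the group is $S_d$ or $A_d$. On a rational subspace of dimension $n$, some $n$ of the conjugate linear forms are independent. The group permutes the $n$-element subsets transitively, so any $n$ are independent.

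For Corollary~\ref{rat}, apply Theorem~\ref{main} to pairs of $S$-units in $\Q$, a group of rank $2s$. Use the equation $x+y=1$ in (a), and $(x-y)/(b-b')=1$ in (b).

\begin{proof}[Proof of Corollary~\ref{mahler}]
Let $\xi_1,\ldots,\xi_d$ be the conjugates of $\xi$. By Gauss's lemma, as in section~\ref{sbounded}, the quotient of any two values of $\xi$ is a unit outside $p_1,\ldots,p_s$. So the vectors $(\xi_1,\ldots,\xi_d)$ lie in a group of rank at most $d(s+1)$.

Consider the linear relations of minimal support among the $d$ embeddings restricted to $W$. Up to scalars there are at most $2^d$ of them. They span all the relations, and the Galois group permutes them. Evaluate them at $\xi$, and join two indices if they occur together in a minimal vanishing subsum.

The components of this graph form a Galois-invariant partition. It corresponds to the subfield $K'$ of elements whose conjugates are constant on each component. Every one of our relations splits at $\xi$ into minimal vanishing subsums, so it also holds at each element of $\xi K'$. Hence $\xi K'\subseteq W$. For non-degenerate $\bf x$ this means that $K'=\Q$, so the graph is connected.

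The point $(\xi_1:\cdots:\xi_d)$ is then determined by the ratios of the terms in at most $d-1$ minimal vanishing subsums. For each subsum Theorem~\ref{main} allows $O(e^{\e s})$ possibilities. The point determines $\bf x$ up to sign, and $\e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{size}]
Put $\Lambda=\log(2H|q|)$, and let implied constants depend on $d$. By \eqref{disc}, the normal closure $N$ of $K$ has $\rho(N)\ll\Lambda$. As $m<d$, Cramer's rule gives a relation $\sum_{j\in J}b_j\xi_j=0$ with $b_j\in N^*$ of height $O(\Lambda)$. The $\xi_j$ divide $q$, so $u=(b_j\xi_j)_{j\in J}$ has $\ell(\supp u)\ll\Lambda$.

Suppose that $|J|\geq3$ and that $u$ lies in one of the subspaces of Lemma~\ref{one}. Then it lies in the intersection of the conjugates of that subspace over $N$. So it satisfies a second linear relation over $N$, of height $O(1)$. Eliminating one term gives a shorter relation of the same kind as before.

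We end either with $|J|=2$ or with a point to which Lemma~\ref{one} applies. In both cases $h(\xi_i/\xi_j)\ll\Lambda$ for some $i\neq j$. As in \cite[section~3]{AMZ}, primitivity spreads this to all pairs, because the Galois translates of $\{i,j\}$ form a connected graph. Now $\xi_1^d=q\prod_j(\xi_1/\xi_j)$ gives $h(\xi)\ll\Lambda$, and Cramer's rule gives $h(x_i)\ll\Lambda$.
\end{proof}

\end{document}
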